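\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotically Optimal Bounds on the Growth of Iterated Sumsets in Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliahou and Mazumdar showed that Macaulay's inequalities characterize the sequences $(|hA|)$ arising in abelian semigroups, and asked for the analog in abelian groups. We obtain it, up to a factor $1+o(1)$, for initial segments of any fixed length whose last ratio is large, apart from certain resonant cases. The answer is a new family of inequalities, in which Macaulay's bound and sharpened Pl\"unnecke bounds are added together. Outside the resonant cases, every integer sequence satisfying them with a small margin is attained exactly. The inequalities come from a balanced monomial order, and the constructions from arrangements of subgroups.
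\end{abstract}

\section{Introduction}

Consider a finite nonempty set $A$ in an abelian group, and write $d_h=|hA|$ for the number of sums of $h$ of its elements, with $d_0=1$. Which sequences $(d_h)$ occur? The classical restriction is Pl\"unnecke's inequality~\cite{Pl,Ru}, which gives
\begin{equation}\label{plunnecke}
d_n \ge d_m\,(d_h/d_m)^{(n-m)/h} \qquad (0\le m<n<h).
\end{equation}
Eliahou and Mazumdar~\cite{EM1} improved the case $m=0$ by means of Macaulay's theorem on Hilbert functions. For large sets their bound reads $d_n\ge(1-o(1))(h!\,d_h)^{n/h}/n!$. In~\cite{EM2} they proved that Macaulay's conditions are the only ones in abelian semigroups. They left open the problem of finding the optimal bounds, and the possible sequences, in abelian groups.

For groups, Ruzsa~\cite[Section 1.9]{Ru} had shown that $d_3\le d_2^{3/2}$ has the right order of magnitude when $d_2\ge d_1^{4/3}$, and Hegde~\cite{He} proved inverse and stability theorems for this bound. Other recent work concerns the possible values of a single $d_h$ given $d_1$~\cite{Ra}, the differences $|hA|-|hB|$ for two sets~\cite{FKZ}, and the largest $d_h/d_1$ for sets of integers with bounded doubling and $h$ large~\cite{HZ}.

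Here we treat the joint values of $d_1,\dots,d_H$, with sharp constants. For $0\le m<n<h$, set
$$
K_{m,h}=\Big(\frac{h!\,d_h}{d_m}\Big)^{1/h}, \qquad P(m,n,h)=d_m\,\frac{K_{m,h}^{\,n-m}}{(n-m)!}.
$$
Thus $P(0,n,h)$ is the asymptotic Macaulay bound, and $P(m,n,h)$ exceeds the right-hand side of~\eqref{plunnecke} by a constant factor. Our first result says that each $P(m,n,h)$ is asymptotically a lower bound for $d_n$, and that the bounds belonging to different $m$ \emph{add up}.

\begin{theorem}\label{thm bound}
Let $H\ge2$ and $\eps>0$. There exists $L$ with the following property. If $A$ is a finite nonempty subset of an abelian group and the numbers $d_h=|hA|$ satisfy $d_H\ge L\,d_{H-1}$, then for all $1\le n<H$,
\begin{equation}\label{necessary}
d_n\ \ge\ (1-\eps)\sum_{m=0}^{n-1}\ \max_{n<h\le H}P(m,n,h).
\end{equation}
\end{theorem}

Our second result is a converse, in which the prescribed cardinalities are attained exactly.

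\begin{theorem}\label{thm main}
Let $H\ge2$ and $\eps>0$. There exists $L$ with the following property. Let $d_1,\dots,d_H$ be positive integers such that $d_H\ge L\,d_{H-1}$ and, for all $1\le n<H$,
\begin{equation}\label{sufficient}
d_n\ \ge\ (1+\eps)\Big(\max_{n<h\le H}P(0,n,h)+\sum_{m=1}^{n-1}\ \sum_{h=n+1}^{H}P(m,n,h)\Big).
\end{equation}
Then some finite abelian group has a subset $A$ with $|hA|=d_h$ for all $1\le h\le H$.
\end{theorem}

Call a sequence \emph{resonant} if $P(m,n,h)$ and $P(m,n,h')$ both exceed $\eps d_n$ for some $1\le m<n<h<h'\le H$. This requires two different inequalities~\eqref{plunnecke} to be sharp at once, up to constants. For every other sequence, the sums in~\eqref{necessary} and~\eqref{sufficient} differ by at most $H^2\eps d_n$, so the two theorems give a characterization which is exact to first order. There is no resonance when $H=3$, and we obtain the following.

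\begin{corollary}\label{cor three}
Let $M(a,b)=\frac16\big(\sqrt{2b+a^{4/3}}-a^{2/3}\big)^3$. For every $\eps>0$ there exists $L$ such that:
\begin{enumerate}
\item[(1)] in any abelian group, $|2A|\ge L|A|$ implies $|3A|\le(1+\eps)M(|A|,|2A|)$;
\item[(2)] every triple of positive integers with $d_2\le(1-\eps)d_1^2/2$ and $Ld_2\le d_3\le(1-\eps)M(d_1,d_2)$ equals $(|A|,|2A|,|3A|)$ for some subset $A$ of an abelian group.
\end{enumerate}
\end{corollary}

\begin{example}
Let $|A|=N^3$ and $|2A|=4N^4$, with $N$ large. Inequality~\eqref{plunnecke} gives $|3A|\le 8N^6$. Macaulay's bound, which is attained in semigroups, is about $3.77N^6$. In abelian groups, the largest possible value of $|3A|$ is $(4/3+o(1))N^6$.
\end{example}

Section~\ref{sec background} collects the classical results we use. Theorem~\ref{thm bound} is proved in Section~\ref{sec bound}. In Section~\ref{sec almost} we construct a set with $|hA|=(1+o(1))d_h$, and in Section~\ref{sec sharp} we deform it so as to reach equality. Section~\ref{sec conclusion} lists the parts of the problem that remain open.

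\section{Background}\label{sec background}

\subsection{Conventions}

Both theorems are proved by contradiction, along a sequence of supposed counterexamples with $d_H/d_{H-1}\to\infty$. The symbols $O$, $o$, $\asymp$, $\sim$ refer to this sequence. Implied constants may depend on any parameter that is fixed along it, except that those in $O_H$ depend on $H$ only. We pass to subsequences freely, so that each of the finitely many ratios under consideration has a limit in $[0,\infty]$.

In both theorems, \eqref{plunnecke} holds with $m=n-1$ and $h=H$. It may be rewritten as $(d_n/d_{n-1})^{H-1}\ge d_H/d_n$. Descending induction then gives
\begin{equation}\label{ratios}
d_n/d_{n-1}\to\infty \qquad (1\le n\le H).
\end{equation}

\subsection{Pl\"unnecke's theorem}

\begin{theorem}[Pl\"unnecke, see~\cite{Pl,Ru}]\label{thm plunnecke}
Let $W,X$ be finite nonempty subsets of an abelian group and let $1\le j<i$. There is a nonempty $W'\subseteq W$ with $|W'+iX|\le(|W+jX|/|W|)^{i/j}\,|W'|$.
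\end{theorem}

We use it through a version of Ruzsa's inequality for large subsets~\cite[Section 1.7]{Ru}.

\begin{lemma}\label{lem large}
In the same setting, for every real $w>0$ there is $Z\subseteq W$ with $|Z|\le w$ and
$$
|(W\setminus Z)+iX|\le i\,w\,(|W+jX|/w)^{i/j}.
$$
\end{lemma}

\begin{proof}
As long as more than $w$ elements of $W$ remain, remove from them a subset given by Theorem~\ref{thm plunnecke}. Let $Z$ be what is left. Number the removed elements from $|W|$ downwards. The element numbered $l$ was removed from a set of size at least $\max(l,w)$. Hence
$$
|(W\setminus Z)+iX|\le\int_0^\infty\Big(\frac{|W+jX|}{\max(x,w)}\Big)^{i/j}dx=\frac{i}{i-j}\,w\,\Big(\frac{|W+jX|}{w}\Big)^{i/j}. \qedhere
$$
\end{proof}

\subsection{Shadows}

By Lov\'asz's form of the Kruskal--Katona theorem~\cite[Problem 13.31]{Lo}, a family of $\binom xh$ sets of size $h$, with $x\ge h$ real, has at least $\binom xj$ subsets of size $j$. This has the following consequence.

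\begin{lemma}\label{lem shadow}
Let $1\le j\le h$. The members of a family of $k$ sets of size $h$ have together at least $(h!\,k)^{j/h}/j!$ subsets of size $j$.
\end{lemma}

\section{The Inequality}\label{sec bound}

The main step is the following common strengthening of the bounds of Macaulay and Pl\"unnecke. The excluded set $E$ is what will allow us to add the bounds.

\begin{proposition}\label{prop key}
Fix $1\le j<h$. Let $B,X,E$ be finite subsets of an abelian group, varying along a sequence, with $B,X$ nonempty. Set $T=hX$ and $K=(|T|/|B|)^{1/h}$. Assume that $K\to\infty$, that $|B+iX|=O(K^i|B|)$ for $i=j$ and $i=h-1$, and that $|E+(h-j)X|=o(|T|)$. Then
$$
|(B+jX)\setminus E|\ \ge\ (1-o(1))\,\frac{(h!)^{j/h}}{j!}\,K^j|B|.
$$
\end{proposition}

When $B$ is a point, one represents each element of $T$ by its least monomial and takes shadows, as in~\cite{GMR,He}. In general, we shall order the representations of the elements of $B+T$ so that most $b\in B$ occur in about
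$$
Q=K^h=|T|/|B|
$$
least representations.

\subsection{Reduction to few generators}

Given $y_1,\dots,y_N\in X$ and $u\in\N^N$, write $\sigma(u)=\sum u_iy_i$. We identify subsets of $\{1,\dots,N\}$ with their indicator vectors.

\begin{definition}
A \emph{pair} is an element $(b,u)\in B\times\N^N$ with $\sum u_i=h$. Its \emph{value} is $b+\sigma(u)$. An \emph{assignment} is a set of pairs with distinct values, in which each $b$ occurs at most $Q$ times. An element $b\in B$ is \emph{sparse} if, for all disjoint index sets $w,w'$ of size at most $h$, at most $\sqrt N$ indices $i\notin w\cup w'$ satisfy $b+\sigma(w)-\sigma(w')+y_i\in B$.
\end{definition}

\begin{lemma}\label{lem few}
Fix $0<\eps<1/2$. Under the hypotheses of Proposition~\ref{prop key}, there are $y_1,\dots,y_N\in X$ with $N\asymp K$, such that some assignment has size at least $(1-2\eps)|T|$ and all but $o(|B|)$ elements of $B$ are sparse.
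\end{lemma}

\begin{proof}
For each $t\in T$, fix a representation $t=x_1(t)+\dots+x_h(t)$ with $x_i(t)\in X$. Let $\mu$ be the law of $x_i(t)$ for uniformly random $t$ and $i$. If $x_i(t)\in B+g$, then $t\in g+B+(h-1)X$. Hence, uniformly in $g$,
\begin{equation}\label{spread}
\mu(B+g)\le|B+(h-1)X|/|T|=O(1/K).
\end{equation}
By a \emph{sample} we mean a sequence of independent elements with law $\mu$.

\medskip\noindent
\textbf{Claim 1.} For each fixed $\eta>0$, there is a set $Z$ with $|Z|=O(K|B|)$ such that $\mu\{x \mid b+x\notin Z\}\le\eta$ for every $b\in B$.

If $j=1$, take $Z=B+X$. Otherwise apply Lemma~\ref{lem large} to $W=B+X$, with indices $j-1<h-1$ and $w=CK|B|$. This gives
$$
|(W\setminus Z)+(h-1)X|=O\big(C^{1-(h-1)/(j-1)}\big)\,|T|,
$$
with an implied constant independent of $C$. For a large constant $C$, this is at most $\eta|T|$. If $b+x_i(t)\notin Z$, then $b+t$ lies in this set, and the claim follows.

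\medskip\noindent
\textbf{Claim 2.} There are a constant $C$ and an integer $N_0\asymp K$ with the following property. Let $B'\subseteq B$ with $|B'|\ge\eps|B|$, and let $Y$ be a sample of length $N_0$. With probability at least $1/2$, there is a map $\beta$ into $B'$, defined on all but a proportion $\eps$ of $B'\times T$, such that
$$
b+t\in\beta(b,t)+hY
$$
and such that $b\mapsto\beta(b,t)$ is at most $C$-to-one for each $t$.

We let $Y$ consist of samples $Y_1,\dots,Y_h$ of lengths $N_i=\lceil C_iK\rceil$, and replace the summands of $t$ one at a time. For $(b',t)\in B'\times T$, let $n_i(b',t)$ be the number of terms $y$ of $Y_i$ with $b'+y-x_i(t)\in B$. Call $(b,t)\in B'\times T$ \emph{$i$-bad} if either
\begin{enumerate}
\item[(a)] $b+x_i(t)\notin B'+Y_i$, or
\item[(b)] $b+x_i(t)\in b'+Y_i$ for some $b'\in B'$ with $n_i(b',t)>D_i$.
\end{enumerate}
Here $C_i,D_i\ge1$ are constants to be chosen. Put $r(z)=\mu(z-B')$. The law of $x_i(t)$ is at most $h\mu$, so by Claim~1 the expected proportion of couples satisfying~(a) is at most
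$$
h\eta+h\sum_{z\in Z}\frac{r(z)}{|B'|}(1-r(z))^{N_i}\le h\eta+\frac{h|Z|}{N_i|B'|}.
$$
The number of couples satisfying~(b) is at most $\sum_{b',t}n_i(b',t)^2/D_i$. By~\eqref{spread}, each $n_i(b',t)$ is binomial with mean $O(C_i)$, so their expected proportion is $O(C_i^2)/D_i$. We may therefore choose $\eta,C_i,D_i$, in this order and successively for $i=1,\dots,h$, so that the expected proportion of $i$-bad couples is at most $\eps/(2hD_1\cdots D_{i-1})$.

Start from $b_0=b$. If $(b_{i-1},t)$ is $i$-bad, stop. Otherwise choose $b_i\in B'$ with $b_{i-1}+x_i(t)\in b_i+Y_i$. For fixed $t$, the map $b_{i-1}\mapsto b_i$ is at most $D_i$-to-one. So the expected proportion of couples $(b,t)$ for which the process stops is at most $\eps/2$. The claim follows from Markov's inequality, with $\beta(b,t)=b_h$ and $C=D_1\cdots D_h$.

\medskip
We now build the assignment in rounds, starting from the empty one. Suppose the current assignment $\cM$ has size less than $(1-2\eps)|T|$. Let $B'$ be the set of $b$ occurring at most $(1-\eps)Q$ times in $\cM$. Then $|B'|\ge\eps|B|$. Append a fresh sample of length $N_0$, and suppose that the conclusion of Claim~2 holds. For at least $\eps|B'||T|$ couples $(b,t)$ in the domain of $\beta$, the sum $b+t$ is not a value of $\cM$.

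Enlarge $\cM$ to a maximal assignment, say by $k$ pairs. For each of these couples, either $b+t$ is one of the $k$ new values, or $\beta(b,t)$ now occurs more than $Q-1$ times, and so occurs in at least $\eps Q/2$ new pairs. Therefore
$$
\eps|B'||T|\le k|B'|+C|T|\cdot\frac{2k}{\eps Q},
$$
which gives $k\ge c|T|$ for a constant $c>0$. Thus a sample of length $N=\lceil1/c\rceil N_0$ admits the required assignment with probability at least $2^{-\lceil1/c\rceil}$.

Finally, fix $b,w,w'$ and condition on the terms indexed by $w\cup w'$. By~\eqref{spread}, the number of indices counted in the definition of sparseness is binomial with bounded mean. For $N$ large, it exceeds $\sqrt N$ with probability at most $e^{-\sqrt N}$. There are $O(N^{2h})$ choices of $w,w'$. Hence, with probability $1-o(1)$, all but $o(|B|)$ elements are sparse.
\end{proof}

\subsection{A balanced monomial order}

We give a weight $\omega_i$ to each generator and a price $\lambda_b$ to each $b\in B$. The prices come from a variational problem, in the spirit of Yu and Zhao's work on joints~\cite{YZ}. The difficulty is that balancing prices may create ties. We control these by varying $\omega$.

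\begin{proof}[Proof of Proposition~\ref{prop key}]
Fix a small $\eps>0$ and take $y_1,\dots,y_N$ from Lemma~\ref{lem few}. Consider the polytope of nonnegative functions $f$ on pairs which give total mass at most $1$ to each value. For $\omega\in[0,\eps]^N$, minimize over this polytope the convex function
$$
J(f)=\sum_{(b,u)}f(b,u)\,\omega\cdot u+\frac Q2\sum_{b\in B}\lambda_b^2,
\qquad\text{where }\ \lambda_b=\frac1Q\sum_uf(b,u)-1.
$$
The indicator function of the assignment has $J\le(h+1)\eps|T|$. By Cauchy--Schwarz, every minimizer thus satisfies
\begin{equation}\label{balanced}
\sum_b|\lambda_b|\le\sqrt{2(h+1)\eps}\;|B|.
\end{equation}
For $v\in\N^N$, set $c(b,v)=\lambda_b+\omega\cdot v$. The partial derivative of $J$ with respect to $f(b,u)$ is $c(b,u)$. So at a minimizer,
\begin{equation}\label{least}
f(b,u)>0\ \Longrightarrow\ (b,u)\text{ minimizes $c$ among the pairs with its value.}
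\end{equation}

\noindent
\textbf{Dependence on $\omega$.} Let $U_i(f)=\sum f(b,u)u_i$, so that $0\le U_i\le h|B|N^{h-1}$. Let $f,f'$ be minimizers for $\omega,\omega'$. Adding the two first-order optimality conditions gives $\sum(c-c')(f-f')\le0$, that is,
\begin{equation}\label{monotone}
Q\,\|\lambda-\lambda'\|_2^2\le\sum_i(\omega_i'-\omega_i)\big(U_i(f)-U_i(f')\big).
\end{equation}
In particular, $\lambda$ is a function of $\omega$. Now $f$ is a minimizer if and only if, for some face of the polytope, $f$ lies on that face and $-c$ lies in its normal cone. Hence the graph of $\lambda$ is a finite union of polyhedra, and $\lambda$ is continuous and piecewise affine.

Apply~\eqref{monotone} to consecutive breakpoints on a line in direction $i$, divide by their distance, and sum. The right-hand side telescopes, whence
$$
Q\int_0^\eps\|\partial_i\lambda\|_2^2\,d\omega_i\le h|B|N^{h-1}.
$$
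As $N^h=O(Q)$, the mean of $\sum_i\|\partial_i\lambda\|_2^2$ on the cube is $O(|B|)$. Choose $\omega$ where this sum is at most its mean, in the interior of a region where $\lambda$ is affine. By avoiding finitely many hyperplanes, we may also ensure that for index sets $v,v'$ of size $j$,
\begin{equation}\label{generic}
c(b,v)=c(b',v')\ \Longrightarrow\ \nabla\lambda_b+v=\nabla\lambda_{b'}+v'.
\end{equation}
Fix a minimizer $f$ for this $\omega$. The sets $S_b=\{i \mid |\partial_i\lambda_b|\ge1/2\}$ satisfy $\sum_b|S_b|=O(|B|)$.

\medskip\noindent
\textbf{Good pairs.} Call $(b,u)$ \emph{good} if $f(b,u)>0$ and
\begin{enumerate}
\item[(i)] $u$ is a set, disjoint from $S_b$;
\item[(ii)] there are no $w\subseteq u$ and $w'\subseteq S_b$ with $|w|=|w'|\ge1$ and $b+\sigma(w)-\sigma(w')\in B$;
\item[(iii)] $b+\sigma(u)\notin E+(h-j)X$.
\end{enumerate}
The other pairs have total $f$-mass $o(|T|)$. Indeed, (i) fails for $O(|B|N^{h-1})$ pairs, and (iii) fails on a mass of at most $|E+(h-j)X|$. All but $o(|B|)$ elements $b$ are sparse and have $|S_b|\le\log N$. For such $b$, count the $u$ satisfying (i) but not (ii) by choosing one element of $w$ last. There are $O((\log N)^hN^{h-1}\sqrt N)=o(Q)$ of them.

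\medskip\noindent
\textbf{Claim.} Let $(b,u)$ and $(b',u')$ be good, and let $v\subseteq u$, $v'\subseteq u'$ have size $j$. If $b+\sigma(v)=b'+\sigma(v')$, then $(b,v)=(b',v')$.

The pair $(b',v'+u-v)$ has the same value as $(b,u)$, so $c(b,v)\le c(b',v')$ by~\eqref{least}. By symmetry, equality holds. For $i\in v'\setminus v$, we have $i\notin S_{b'}$, so~\eqref{generic} gives $\partial_i\lambda_b=1+\partial_i\lambda_{b'}>1/2$. Hence $v'\setminus v\subseteq S_b$. Since $b+\sigma(v\setminus v')-\sigma(v'\setminus v)=b'\in B$, condition (ii) forces $v=v'$. This proves the claim.

\medskip
By (iii), all these elements $b+\sigma(v)$ lie in $(B+jX)\setminus E$. Let $k_b$ be the number of good pairs $(b,u)$. By the claim and Lemma~\ref{lem shadow},
$$
|(B+jX)\setminus E|\ge\sum_b\frac{(h!\,k_b)^{j/h}}{j!}\ge\frac{(h!\,Q)^{j/h}}{j!}\sum_b\min(1,k_b/Q).
$$
Since $f\le1$, the last sum is at least $|B|-\sum_b|\lambda_b|-o(|B|)$. We conclude by~\eqref{balanced}, as $\eps$ is arbitrary.
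\end{proof}

\subsection{Adding the bounds}

\begin{proof}[Proof of Theorem~\ref{thm bound}]
Suppose that~\eqref{necessary} fails for a fixed $n$ along a sequence with $d_H/d_{H-1}\to\infty$. For $m<n$, let $K_m=\max_{h>n}K_{m,h}$, attained at a fixed index $h_m$, and let $P_m=P(m,n,h_m)$. By~\eqref{plunnecke} we have $P_m=O(d_n)$. By~\eqref{ratios} we have $K_m\to\infty$, and $K_{m'}=o(K_m)$ whenever $m<m'$. Let $R$ be the set of $m$ with $P_m\asymp d_n$. The other $P_m$ are $o(d_n)$.

For $m\in R$, we have $|mA+(n-m)A|=O(K_m^{n-m}d_m)$. Apply Lemma~\ref{lem large} to $W=mA$ with $w=\eps d_m/(2H)$, once for each $i$ with $n-m<i\le H$. We obtain $B_m\subseteq mA$ such that
$$
|B_m|\ge(1-\eps/2)d_m,\qquad |B_m+iA|=O(K_m^id_m)\quad(n-m\le i\le H).
$$
Let $W_m=B_m+(n-m)A\subseteq nA$, and let $E_m$ be the union of the $W_{m'}$ with $m'\in R$, $m'>m$. With $j=n-m$ and $h=h_m$, each such $m'$ satisfies
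$$
|W_{m'}+(h-j)A|=O(K_{m'}^{h-j}P_{m'})=o(K_m^{h-j}P_m)=o(d_h).
$$
So Proposition~\ref{prop key} applies to $B_m,A,E_m$, and gives $|W_m\setminus E_m|\ge(1-\eps/2-o(1))P_m$. These are disjoint subsets of $nA$. Summing over $m\in R$ yields~\eqref{necessary} for all late terms of the sequence, a contradiction.
\end{proof}

\section{An Almost Sharp Realization}\label{sec almost}

We shall build a chain of groups $G_1\subset\dots\subset G_H$ with $|G_h|\approx d_h$, and sets $X_h\subseteq G_h$ such that $hX_h$ nearly fills $G_h$, while $X_h$ meets only about $K_{m,h}$ cosets of $G_m$. This develops Ruzsa's example of a cube with three long axes~\cite[Theorem 1.9.5]{Ru}.

\subsection{Nearly perfect bases}

The sharp constants require additive bases with almost no waste. Such bases have recently been found in connection with binary covering codes~\cite{Cov}; see also~\cite{Diff}. We need a version over large fields, and include a proof. The device of placing different hyperplanes in different cosets goes back to McFarland~\cite{Mc}.

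\begin{lemma}\label{lem perfect}
Let $h,s\ge1$ and $\delta>0$. For every sufficiently large prime $q$, there are an $\F_q$-vector space $\Gamma$ of dimension divisible by $s$, and elements $\gamma_1,\dots,\gamma_R\in\Gamma$ with $R\ge1/\delta$ and $R^h/h!\le|\Gamma|$, whose sums over $h$ distinct indices take at least $(1-\delta)|\Gamma|$ values.
\end{lemma}

\begin{proof}
For $h=1$, list the elements of $\F_q^s$. Let $h\ge2$. Take $l$ large with $s\mid l+1$, set $r=\lfloor(h!\,q^{l+1})^{1/h}\rfloor$, and choose $c_1,\dots,c_r\in\F_q^l$ uniformly and independently. Their sums over the $h$-subsets of $\{1,\dots,r\}$ are uniform and pairwise independent. So the number of $h$-subsets with a given sum $g$ has variance at most $q$, and mean tending to $q$ as $l\to\infty$. The expected number of intersecting pairs among them is $O(q^2/r)$. Hence, for some choice of the $c_a$, there are families $\cF_g$ of at most $q$ pairwise disjoint $h$-subsets with sum $g$, such that
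$$
\sum_g|\cF_g|\ge(1-2/\sqrt q)\,q^{l+1}.
$$

For each $g$, take a plane $\Pi_g=\F_q^2$, with distinct one-dimensional subspaces $\ell_I$ for $I\in\cF_g$. Let $W=\bigoplus_g\Pi_g$. For $a\le r$, let $W_a\subseteq W$ have component $\ell_I$ in $\Pi_g$ if $a\in I\in\cF_g$, and component $\Pi_g$ if there is no such $I$. If $I\in\cF_g$, then
$$
\sum_{a\in I}W_a=\ell_I\oplus\bigoplus_{g'\ne g}\Pi_{g'},
$$
because in each $\Pi_{g'}$ with $g'\neq g$ one sees either the whole plane or two different lines. Call this hyperplane $W_I$.

Let $k$ be a large multiple of $s$, and $e=hk+1-\dim W$. Choose independent uniform linear maps $\varphi_a\colon\F_q^k\to W_a\oplus\F_q^e$. For $I\in\cF_g$, the map $(x_a)_{a\in I}\mapsto\sum\varphi_a(x_a)$ goes from $\F_q^{hk}$ to $W_I\oplus\F_q^e$, which also has dimension $hk$. If all $x_a$ are nonzero, the image of $(x_a)$ is uniform. Any other nonzero vector is in the kernel with probability at most $q^{-e}$. So the expected number of nonzero kernel vectors is at most $1+hq^{(h-1)k-e}\le2$, and the map is bijective with probability at least $1-2/(q-1)$.

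Take $\Gamma=\F_q^l\oplus W\oplus\F_q^e$, of dimension $l+1+hk$, and the $R=rq^k$ elements $c_a+\varphi_a(x)$. Then $R^h/h!\le|\Gamma|$. Each $I\in\cF_g$ with a bijective map yields $(1-1/q)q^{hk}$ sums with first component $g$ and with $\Pi_g$-component in $\ell_I\setminus\{0\}$. Different $I$ yield disjoint sets. Thus the expected proportion of $\Gamma$ covered is at least $(1-2/\sqrt q)(1-2/(q-1))(1-1/q)$.
\end{proof}

\subsection{Tight and slack levels}

Until the end of the proof of Theorem~\ref{thm main}, $(d_1,\dots,d_H)$ runs through a sequence satisfying~\eqref{sufficient}, with $d_H/d_{H-1}\to\infty$. In particular $P(m,n,h)\le d_n$.

\begin{definition}
A triple $m<n<h$ is \emph{critical} if $P(m,n,h)\asymp d_n$. A level $n\in\{1,\dots,H\}$ is \emph{tight} if it is the middle term of a critical triple, and \emph{slack} otherwise.
\end{definition}

We have $K_{0,1}\ge\dots\ge K_{0,H}$. So the levels split into maximal intervals, called \emph{plateaus}, on which $K_{0,h}$ has a constant order of magnitude. Every level of a plateau is tight, except possibly the top one.

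\begin{lemma}\label{lem slack}
If $(m,n,h)$ is critical and $m\ge1$, then $m$ is slack.
\end{lemma}

\begin{proof}
Suppose that $(m_0,m,h_0)$ is critical, and let $K=K_{m_0,h_0}$. We have $d_{m_0}K^{i-m_0}=O(d_i)$ for $m_0\le i\le h_0$, and both sides have the same order for $i=m$. Hence $d_m^2=O(d_{m-1}d_{m+1})$. For $i\le n$, let
$$
\pi_i=d_i^{\,1-(n-i)/h}\,d_h^{\,(n-i)/h}=O(d_n).
$$
Then
$$
\frac{\pi_{m-1}\pi_{m+1}}{\pi_m^2}=\Big(\frac{d_{m-1}d_{m+1}}{d_m^2}\Big)^{1-(n-m)/h}\Big(\frac{d_{m+1}}{d_{m-1}}\Big)^{1/h}\to\infty.
$$
So $P(m,n,h)\asymp\pi_m=o(d_n)$, a contradiction.
\end{proof}

\subsection{First construction}

Fix $\delta>0$ small in terms of $H$ and $\eps$, and then a large prime $q$. For each $h\le H$, Lemma~\ref{lem perfect} with $s=H!$ gives a space $\Gamma_h$ and a family $(\gamma_a)_{a\in\cR_h}$. We take the index sets $\cR_h$ disjoint, and call $h(a)=h$ the \emph{target} of $a\in\cR_h$. A set $I$ of indices with targets in a single plateau is a \emph{face} if all these targets are at least $|I|$.

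\begin{lemma}\label{lem subspaces}
There are a multiple $\Delta$ of $H!$ and subspaces $U_a\subseteq\Q^\Delta$ of dimension $\Delta/h(a)$ such that, for indices with targets in any one plateau:
\begin{enumerate}
\item[(1)] the sum $U_I=\sum_{a\in I}U_a$ is direct if and only if $I$ is a face;
\item[(2)] if $U_I\ne\Q^\Delta$ and $a\notin I$, then $U_a\not\subseteq U_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Delta$ large and start from $\bigoplus_a\Q^{\Delta/h(a)}$. For each non-face $I$ and each $a\in I$, reserve a separate basis vector $e_{a,I}$ of the $a$-th summand, leaving at least one vector of each summand unused. Factor out all the vectors $\sum_{a\in I}e_{a,I}$. In the quotient, exactly the faces give direct sums, and no summand lies in the sum of the others. Now apply a generic linear map to $\Q^\Delta$. It sends each of our finitely many sums, of dimension $x$ say, onto a space of dimension $\min(x,\Delta)$.
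\end{proof}

\noindent\textbf{The groups.} Let $k$ be a large multiple of $H!$, to be fixed in Lemma~\ref{lem aux}, and let $D=\Delta^{2H}$. For $1\le i\le H$, set
$$
M_i=\F_q^k,\qquad\Lambda_i=(\F_{p_i}^\Delta)^{\otimes2H}\cong\F_{p_i}^D,\qquad G_m=\bigoplus_{i\le m}(\Gamma_i\oplus M_i\oplus\Lambda_i).
$$
By~\eqref{ratios} and the prime number theorem, we can choose the primes $p_i\to\infty$ so that
$$
|G_m|\sim(1+3\delta)\,d_m\qquad(1\le m\le H).
$$
Only the $\Lambda_i$ vary along the sequence. We reduce the $U_a$ modulo $p_i$ using fixed integral bases. As $p_i$ is large, the dimensions of all their sums are preserved. The \emph{relative dimension} of a subspace is its dimension divided by that of the ambient space.

\medskip\noindent\textbf{Main pieces.} Allot one of the first $H$ tensor factors to each plateau, a different one for each. For $a\in\cR_h$ and $i\le h$, take in $\Lambda_i$ the tensor product of $U_a$, placed in the factor of the plateau of $h$, with all the other factors. Let $V_a$ be the direct sum of these $h$ subspaces.

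In each of $\Gamma_1,\dots,\Gamma_{h-1},M_1,\dots,M_h$, choose a uniformly random subspace of relative dimension $1/h$, and let $C_a$ be their direct sum. All choices are independent. Call a face $I$ \emph{degenerate} if $\sum_{a\in I}C_a$ is not direct. A random square matrix over $\F_q$ is singular with probability at most $1/(q-1)$, so a face is degenerate with probability at most $2H/(q-1)$. Since $q$ is large, we can fix the $C_a$ so that, among the faces with any given multiset of targets, at most a proportion $\delta$ are degenerate.

The \emph{main pieces} are the cosets $A_a=\gamma_a+C_a+V_a$. Let $X_h=\bigcup_{a\in\cR_h}A_a\subseteq G_h$. The pieces of a nondegenerate face of size $h$ in $\cR_h$ sum to a full coset of the complement of $\Gamma_h$ in $G_h$. There are at most $\delta|\Gamma_h|$ degenerate such faces. Hence
\begin{equation}\label{cover}
|hX_h|\ge(1-2\delta)|G_h|\ge d_h.
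\end{equation}
For $1\le m<h$, the number of cosets of $G_m$ meeting $X_h$ is at most
$$
|\cR_h|\Big(\frac{|G_h|}{|\Gamma_h||G_m|}\Big)^{1/h}\le\Big(\frac{h!\,|G_h|}{|G_m|}\Big)^{1/h}\sim K_{m,h}.
$$
Consequently,
\begin{equation}\label{cost}
|G_m+(n-m)X_h|\le(1+4\delta)\,P(m,n,h)\qquad(1\le m<n<h).
\end{equation}
Likewise, the pieces of $X_h$ have total size at most $2K_{0,h}$, and each has size at most $2\delta K_{0,h}$.

\medskip\noindent\textbf{Auxiliary pieces.} For each $n\le H$, split the standard basis of the tensor factor numbered $H+n$ into $n$ equal parts. Using their spans in place of $U_a$, we get a decomposition
\begin{equation}\label{coordinate}
\Lambda_1\oplus\dots\oplus\Lambda_n=V_{n,1}\oplus\dots\oplus V_{n,n}
\end{equation}
into coordinate subgroups. An \emph{auxiliary piece} with target $n$ is a subset $A_a$ of a translate of some $V_{n,i}$, in an abelian group containing $G_H$. We then set $V_a=V_{n,i}$. We allow any family of at most $6H^3D$ auxiliary pieces; it will be specified in Section~\ref{sec sharp}. Let $A$ be the union of all the pieces.

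\subsection{The significant sums}

For a multiset $I$ of $n\le H$ pieces, let $A_I=\sum_{a\in I}A_a$ and $V_I=\sum_{a\in I}V_a$. Then $|A_I|=O(|V_I|)$, and $nA$ is the union of the boundedly many sets $A_I$. Call $I$ \emph{significant} unless $|V_I|=o(d_n)$.

\begin{lemma}\label{lem significant}
We always have $|V_I|=O(d_n)$. If $I$ is significant, then one of the following holds.
\begin{enumerate}
\item[(A)] All pieces of $I$ use the same tensor factor, and their targets are at least $n$ and lie in the plateau of $n$.
\item[(B)] For some critical triple $(m,n,h)$ with $m\ge1$, the multiset $I$ consists of $m$ pieces with target $m$ using one factor, and $n-m$ pieces with target $h$ using one factor.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. Consider the highest plateau containing a target of $I$, and let $h$ be its top level. Let $J$ consist of the $j$ pieces of $I$ with target in this plateau, and let $m=n-j$. If $h<n$, then $|V_I|\le|G_h|=o(d_n)$. So assume $h\ge n$. Note that $|V_a|\asymp d_h^{1/h}$ for $a\in J$. Note also that two nonzero subspaces of $\Lambda_i$ built on different factors intersect nontrivially.

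If $m=0$, then $|V_I|=O(d_h^{n/h})=O(d_n)$. For $I$ to be significant, $n$ must lie in the plateau of $h$, and the sum $V_I$ must be direct, since all $p_i\to\infty$. By Lemma~\ref{lem subspaces}(1) or by~\eqref{coordinate}, this gives (A).

Let $m\ge1$ and $W=V_{I\setminus J}$, so that $|W|=O(d_m)$. Let $\rho$ be the relative dimension of the component of $V_J$ in $\Lambda_1$. The relative dimension in $\Lambda_i$ is at most $\rho$ for all $i\le h$, and equals $\rho$ for all $i$ below the plateau. Only these last $\Lambda_i$ carry components of $W$. Since $W$ and $V_J$ use disjoint sets of tensor factors, their relative codimensions multiply. Therefore
$$
|V_I|=|V_J|\,|W|^{1-\rho}=O\big(d_h^{\min(\rho,\,j/h)}\,d_m^{1-\rho}\big).
$$
By~\eqref{ratios}, this is $O(d_h^{j/h}d_m^{1-j/h})$, and it is of smaller order unless $\rho=j/h$. The quantity $d_h^{j/h}d_m^{1-j/h}$ is $o(d_n)$ if $h=n$, and has the order of $P(m,n,h)$ if $h>n$. So $|V_I|=O(d_n)$.

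If $I$ is significant, then $(m,n,h)$ is critical, $\rho=j/h$, $|V_J|\asymp d_h^{\rho}$ and $|W|\asymp d_m$. Thus $V_J$ has relative dimension $j/h$ in $\Lambda_h$ too. This forces all pieces of $J$ to have target $h$ and to use one factor. By Lemma~\ref{lem slack}, $m$ is slack, and so is the top of its plateau. By induction, $I\setminus J$ is of type (A), with all targets equal to $m$.
\end{proof}

\begin{lemma}\label{lem aux}
If $k$ is large enough, the sets $A_I$ with $I$ significant of size $n$ and containing an auxiliary piece have total size at most $\delta d_n$.
\end{lemma}

\begin{proof}
The number of pieces is bounded independently of $k$. So it suffices to show that $|A_I|\le2H!\,q^{-k/H}d_n$. In case (A), all pieces are auxiliary with one target $h\ge n$, and $|A_I|\le(|G_h|/|M_h|)^{n/h}$. This is enough, since $d_h^{n/h}\le n!\,d_n$.

In case (B), let $j=n-m$. Then $A_I$ lies in a coset of a subgroup of $G_h$ that has relative dimension at most $j/h$ in each summand outside $G_m$. This gives the bound $|G_m|^{1-j/h}|G_h|^{j/h}\le2H!\,d_n$. If the pieces with target $h$ are auxiliary, no component in $M_h$ is needed, and we save a factor $q^{kj/h}$. If those with target $m$ are auxiliary, relative dimension $j/h$ suffices in $M_m$, and we save a factor $q^{k(1-j/h)}$.
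\end{proof}

\subsection{Trimming}

\begin{theorem}\label{thm almost}
Whatever the auxiliary pieces, one can delete elements from the main pieces so that $|nA|\sim d_n$ for all $1\le n\le H$.
\end{theorem}

\begin{proof}
Let $y_n$ be the sum of the current sizes of the main pieces whose targets are at least $n$ and lie in the plateau of $n$.

\medskip\noindent
\textbf{Claim.} After any deletions, $y_n^n/n!\le|nA|+O_H(\delta)\,d_n$.

Regard these pieces, before deletion, as formally disjoint. Their union has at most $2HK_{0,n}$ elements, and $K_{0,n}^n=n!\,d_n$. It suffices to discard $O_H(\delta)d_n$ of its $n$-subsets so that the others have distinct sums.

Discard the subsets with two elements in one piece. Each remaining subset determines a face $I$ of size $n$, and we discard it if $I$ is degenerate. Among the faces contained in $\cR_n$, keep only one for each value of $\sum_{a\in I}\gamma_a$. By Lemma~\ref{lem perfect}, this last step discards at most $\delta|\Gamma_n|$ faces, that is, at most $\delta|G_n|$ subsets. So far $O_H(\delta)d_n$ subsets have been discarded.

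Sums are now distinct within each face, and the remaining faces in $\cR_n$ have disjoint sets $A_I$. Finally, let $I\ne I'$ be faces of size $n$ with $I'\not\subseteq\cR_n$. Then $U_{I'}\ne\Q^\Delta$, so Lemma~\ref{lem subspaces}(2) gives $|A_I\cap A_{I'}|=O(|V_I|/p_1)=o(d_n)$. Discarding these overlaps proves the claim.

\medskip
We treat the slack levels first, and then the tight levels in decreasing order. At the step for level $n$, we delete elements only from the main pieces with target $n$. By Lemmas~\ref{lem slack} and~\ref{lem significant}, the significant sums at a slack level $n'$ involve only the target $n'$. Those at a tight level $n'$ involve only slack targets and targets at least $n'$. Hence, once a level $n'$ has been treated, later steps change $|n'A|$ by $o(d_{n'})$.

At the start of the step for $n$, we have $|nA|\ge d_n$ by~\eqref{cover}. Suppose that we emptied all main pieces with target $n$. Sums of main pieces of type (A) then survive only if $n+1$ lies in the plateau of $n$. In that case $n+1$ has already been treated, so $y_{n+1}\le(1+O_H(\delta))K_{0,n+1}$ by the claim. These sums thus contribute at most $(1+O_H(\delta))P(0,n,n+1)$ elements. The sums of main pieces of type (B) lie in the sets $G_m+(n-m)X_h$. By~\eqref{cost}, Lemma~\ref{lem aux} and~\eqref{sufficient}, we would get
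$$
|nA|\le\frac{1+O_H(\delta)}{1+\eps}\,d_n+\delta d_n+o(d_n)<d_n.
$$
A single deletion changes $|nA|$ by at most $|(n-1)A|=O(d_{n-1})=o(d_n)$. So we may delete elements one at a time and stop when $|nA|=d_n+o(d_n)$.
\end{proof}

\section{Sharp Realization}\label{sec sharp}

It remains to remove the errors $o(d_n)$. For this we choose auxiliary pieces which can be moved so as to change $|nA|$ by a prescribed amount, with no effect at lower levels and little effect at higher ones.

\subsection{Sliding boxes}

Fix $n\le H$. Let $p$ be the largest of $p_1,\dots,p_n$, let $\ell=\lfloor p/2\rfloor$, and let $e\in V_{n,1}$ be a standard basis vector of order $p$. A \emph{box} is a product of nonempty initial intervals in the $nD$ coordinates of $\Lambda_1\oplus\dots\oplus\Lambda_n$, the interval in direction $e$ having length $\ell$. Its \emph{section} is its cardinality divided by $\ell$.

Lengthening one side by $1$ at most doubles the section. The largest section is at most $p^{HD}$ and has the order of $d_n/\ell$. So we can choose $\kappa=3HD$ boxes with sections
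$$
1=\tau_1\le\dots\le\tau_\kappa\asymp d_n/\ell,\qquad\tau_{i+1}\le\sqrt p\;\tau_i.
$$
By successive Euclidean divisions, every integer $x=o(d_n)$, of either sign, can be written as
\begin{equation}\label{digits}
x=\sum_{i=1}^\kappa s_i\tau_i\qquad\text{with integers } s_i=o(\ell).
\end{equation}

Let $F$ be one of these boxes, with section $\tau$. By~\eqref{coordinate}, $F=F_1+\dots+F_n$ with $F_i\subseteq V_{n,i}$. Add to our group a new direct summand, generated by $z_1,\dots,z_n,z_1',\dots,z_n'$ with the single relation $\sum z_i=\sum z_i'$. To $F$ we attach the $2n$ auxiliary pieces
$$
z_i+F_i\quad(1\le i\le n),\qquad z_1'+se+F_1,\qquad z_i'+F_i\quad(2\le i\le n).
$$
The integer $s\in[0,\ell]$ is the \emph{shift} of $F$. Doing this for every $n$ and each of its $\kappa$ boxes produces at most $6H^3D$ auxiliary pieces.

\begin{lemma}\label{lem shift}
Suppose that the shift of $F$ changes by $s'=o(\ell)$ and stays in $[0,\ell]$. Then $|n'A|$ is unchanged for $n'<n$, changes by exactly $s'\tau$ for $n'=n$, and changes by $o(d_{n'})$ for $n<n'\le H$.
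\end{lemma}

\begin{proof}
Let $n'\le n$, and split $n'A$ into classes according to the component in the new summand. This component determines how many times each of the $2n$ pieces is used, unless $n'=n$ and it equals $\sum z_i$. Apart from this exception, each class is merely translated when $s$ changes. The exceptional class is a translate of $F\cup(F+se)$, which has $(\ell+s)\tau$ elements.

Let $n'>n$. A sum $A_I$ of $n'$ pieces involving the moved piece is a union of progressions with difference $e$ and length $\ell$, and it is translated by $o(\ell)$ times $e$. So it changes by $o(|A_I|)$ elements, and $|A_I|=O(d_{n'})$ by Lemma~\ref{lem significant}.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm main}]
If no $L$ works, there is a sequence of counterexamples with $d_H/d_{H-1}\to\infty$. Take the auxiliary pieces above, each shift being $\lfloor\ell/2\rfloor$. By Theorem~\ref{thm almost}, we may arrange that $|nA|\sim d_n$ for all $n\le H$.

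For $n=1,\dots,H$ in turn, write $x=d_n-|nA|$ as in~\eqref{digits}, and change the shift of the $i$-th box of level $n$ by $s_i$. By Lemma~\ref{lem shift}, this achieves $|nA|=d_n$, preserves the equalities at lower levels, and preserves $|n'A|\sim d_{n'}$ at higher levels. Finally, reducing the free summands modulo a large integer makes the group finite without changing $|A|,\dots,|HA|$. So the late terms of the sequence are not counterexamples.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor three}]
Let $H=3$ and $y=(6d_3)^{1/3}$. The sums in~\eqref{necessary} and~\eqref{sufficient} coincide. They equal $\max(\sqrt{2d_2},y)$ for $n=1$, and $y^2/2+d_1^{2/3}y$ for $n=2$. The latter equals $d_2$ at $y_0=(6M(d_1,d_2))^{1/3}$, and $y_0\le\sqrt{2d_2}$. So (2) follows from Theorem~\ref{thm main}, and (1) follows from Theorem~\ref{thm bound} when $d_3/d_2$ is large. When $d_3/d_2$ is bounded, (1) holds because $y_0\ge\min(\sqrt{d_2},\,d_2/(2d_1^{2/3}))$, which shows that $M(d_1,d_2)/d_2\to\infty$ as $d_2/d_1\to\infty$.
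\end{proof}

\section{Concluding Remarks}\label{sec conclusion}

In semigroups, the optimal bound on $d_{h+1}$ depends on $d_h$ alone~\cite{EM2}. Theorems~\ref{thm bound} and~\ref{thm main} show that in groups the earlier terms take part as well, and that their contributions add.

These theorems do not settle the whole problem of~\cite{EM2}, which concerns infinite sequences. They describe the initial stage of rapid growth, up to a factor $1+\eps$, and we have not computed $L$. Some growth hypothesis is needed, since~\eqref{necessary} fails when $A$ is a subgroup. Our sets also rely on large finite subgroups, and we do not know whether the same constants are optimal in $\Z$. Finally, for $H\ge4$, the resonant sequences leave a gap of a factor at most $H$ between the two conditions.

\medskip\noindent
\textbf{Problem.} For resonant sequences, find the expression that should replace the maximum over $h$ in~\eqref{necessary} and the sum over $h$ in~\eqref{sufficient}.

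\end{document}
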